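# Causal Dynamics of Quantum Geometries: Locality up to a Chern–Simons Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a triangulated $d$-dimensional sphere with quantum systems on its vertices, and let the triangulation itself be in superposition. Ask that the dynamics be causal and never leave the space of triangulations. For unconstrained graphs, unitarity and causality force a decomposition into local gates. We show that this is false for geometries, and in continuous time we determine the discrepancy exactly. Every causal generator is a local Hamiltonian plus a gravitational Chern–Simons term, labelled by a unique Pontryagin polynomial of degree $d+1$. No such term exists unless $d\equiv 3 \pmod 4$. In three dimensions there is exactly one, the $\theta$-angle of gravity. Each nonzero term generates a strictly causal flow which, at all but countably many times, is not a finite-depth circuit, even with ancillas. In three dimensions the obstruction survives approximation and arbitrary discarded ancillas. In fifteen dimensions it occurs for a flow that does not signal between regions of any shape.

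## 1. Introduction

*From causality to localizability.*

A dynamics is causal when influence travels at a bounded speed. It is localizable when it can be assembled from local operations. For unitary dynamics on a fixed graph, the first property implies the second [2]. There are finer obstructions, such as the one-dimensional index [4] and the three-dimensional automata of [5–7]. All of them disappear once an auxiliary copy of the system may be used and thrown away.

Arrighi and Martiel [1] extended the implication to quantum superpositions of graphs, and later work allowed vertices to split and merge [3]. A stated aim of [1] was quantum gravity: any strictly causal and unitary model should break up into local gates, and so lend itself to quantum simulation.

*Quantum superpositions of geometries.*

The states of a simplicial model of gravity are not arbitrary graphs. They are triangulations of a closed manifold, often a sphere [8, 9]. The proof in [1] updates part of the graph while holding the rest back, so it needs the dynamics to make sense on graphs that have been cut open. A dynamics of closed geometries need not do so. Does causality still imply localizability? If not, what else can a causal dynamics contain?

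*Results.*

We answer the second question completely in continuous time. If the Heisenberg equations of motion generated by $H$ are local, then

$$H=\sum_v H_v+f_p+c .$$

Here $H_v$ acts near the vertex $v$, $c$ is a constant, and $f_p$ is a combinatorial Chern–Simons invariant. The polynomial $p$ in the Pontryagin classes is determined by $H$ (Theorem 1). The Hamiltonian may change the geometry, create vertices and couple to matter, and its radius of interaction is arbitrary.

The answer to the first question is negative whenever $p\ne0$. The unitaries $e^{itf_p}$ are strictly causal, yet at most countably many of them are circuits (Theorem 2). For $d=3$ we obtain a circle of pairwise inequivalent causal unitaries. Implementing a nontrivial one takes a time proportional to the diameter of space, even approximately (Theorem 3).

*Earlier work.*

The closest result is a continuum one. Anderson [10] showed that natural, locally variational equations for a metric come from natural Lagrangians, apart from Chern–Simons terms in dimensions $4k-1$. Theorem 1 is a discrete and quantum counterpart, and its proof is different.

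The functions $f_p$ are due to Levitt and Rourke [11] and Gaifullin [12–14]. Gaifullin's classification of them is our main topological input. It concerns orientation-odd functions that satisfy a cocycle equation. Our work is to reduce an arbitrary causal dynamics to that case.

Dualities of constrained spin chains give discrete examples of causal maps that are not circuits [15]. Fidkowski and Hastings [16] related a three-dimensional automaton to a framing-dependent phase on flux loops, a gauge-theoretic relative of $e^{itf_p}$. The obstructions found here are continuous and need no matter.

*Plan.*

Sec. 2 sets up the state space and Sec. 3 the Chern–Simons terms. Secs. 4 and 5 treat causality and locality. Sec. 6 proves the structure theorem and Sec. 7 the two lower bounds. Secs. 8 and 9 discuss their scope.

## 2. Mathematical preliminaries

Fix $d\ge2$, a countably infinite set $V$ of names, and a finite or countable set $\Sigma\ni0$ of labels. Spheres, balls and manifolds are finite simplicial complexes of that piecewise-linear type. We use standard facts about them from [17].

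The empty set counts as a simplex, and $|\rho|$ is the number of vertices of a simplex $\rho$. We write $\mathrm{st}$ for the closed star, $\mathrm{lk}$ for the link, $*$ for the join and $\mathrm{Sd}$ for barycentric subdivision. Distances are measured in the 1-skeleton. For a subcomplex $D$, the neighbourhood $N_R(D)$ is the union of the stars of the vertices within distance $R$ of $D$.

Isomorphisms preserve orientation. A *reflection* is a simplicial symmetry that reverses it, and every suspension $S^0*L$ has one. Links of vertices inherit orientations. The link of $w$ in $\mathrm{lk}\,v$ and the link of $v$ in $\mathrm{lk}\,w$ are the same complex, with opposite orientations.

**Definition 1 (Superpositions of geometries).** A *geometry* is an oriented $d$-sphere $T$ with vertices in $V$. A *configuration* $X$ is a geometry with a label on each vertex. The configurations form an orthonormal basis of a Hilbert space $\mathcal H$. The *register* of a name $v$ in $X$ consists of its oriented star and its label. It reads "unused" if $v$ is not a vertex.

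Operators are treated as matrices $\langle X'|K|X\rangle$, and generators are not assumed bounded. A matrix is *invariant* if permuting the names does not change it.

**Definition 2 (Moves).** Let $D,D'$ be labelled oriented $d$-balls with the same labelled boundary. Suppose that $X$ contains $D$, and that $D'$ meets the rest of $X$ only in this boundary. Replacing $D$ by $D'$ then gives a configuration $X'$. The *move* $A$ sends $|X\rangle$ to $|X'\rangle$, and annihilates the configurations to which it does not apply. Its *support* is the set of vertices of $D$ and $D'$.

Whether a move applies is decided by the registers of its support. Pachner moves and changes of label are examples. So are the projectors obtained when $D'=D$.

One move will be used throughout. For an edge $e=uv$ with link $L$, let $T_e$ be $T$ subdivided at the midpoint $z$ of $e$. The link of $z$ is the suspension $\{u,v\}*L$. The link of each vertex $w\in L$ gets subdivided at $e$. All other vertex links are unchanged up to isomorphism.

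**Alexander's theorem** [18]. *Any two spheres of the same dimension are connected by edge subdivisions, their inverses, and simplicial bijections.*

## 3. Chern–Simons terms

**Definition 3 (Functionals).** A *functional* is an isomorphism-invariant real function on the oriented spheres of a given dimension. It is *odd* or *even* according to its behaviour under reversal of orientation. It is *local* if
$$F(T)=\sum_v g(N_R(v),v)$$
for some $R$ and some isomorphism-invariant $g$. The special case $\delta g(T)=\sum_v g(\mathrm{lk}\,v)$ is a *link sum*.

An odd functional vanishes on any sphere that has a reflection. If $g$ is odd, then $\sum_v\delta g(\mathrm{lk}\,v)=0$ on every closed oriented manifold, because each edge contributes twice with opposite signs.

Let $\mathcal P_d$ be the space of real homogeneous polynomials of degree $d+1$ in the Pontryagin classes, where $\deg p_i=4i$. If $d+1=4k$, its dimension is the number of partitions of $k$. Otherwise it is zero.

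**Gaifullin's theorem** ([12, 13], summarized in [14, Sec. 4]). *There is a linear map $p\mapsto f_p$, from $\mathcal P_d$ to odd functionals on $d$-spheres, such that*
$$\sum_{v\in W}f_p(\mathrm{lk}\,v)=p[W] \tag{1}$$
*for every closed oriented $(d+1)$-manifold $W$. Every odd functional $f$ on $d$-spheres with $\delta f=0$ equals $f_p+\delta g$, with $g$ odd, for a unique $p$.*

The references work over $\mathbb Q$ and compute the rational homology of the dual chain complex. By universal coefficients, the statement therefore holds with values in any rational vector space, including $\mathbb R$.

*Comment.* Suppose $T$ bounds a manifold $W$, and apply (1) to $W$ with its boundary coned off. Then $f_p(T)$ is, up to sign, a characteristic number minus the integral of a density over $W$. This is why we call $f_p$ a *Chern–Simons term*.

**Remark 1 (Sharing).** Fix $R$, and let $T'$ be $T$ or a linear subdivision of it. Along an edge of $\mathrm{Sd}^kT'$, the barycentric coordinates of $T$ change by at most $(d/(d+1))^k$. Every point has some coordinate at least $1/(d+1)$. So, for $k$ large in terms of $R$ and $d$, the $R$-neighbourhood of each simplex of $\mathrm{Sd}^kT'$ lies in the open star of some vertex of $T$.

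A number attached to such a neighbourhood can be *shared* equally among the vertices whose open stars contain it. The total share of a vertex is then determined by what happens in its star.

**Proposition 1 (Chern–Simons terms are not local).** For every $k$, the functional $f_p\circ\mathrm{Sd}^k-f_p$ is $\delta g$ for some odd $g$. If $f_p$ is a constant plus a local functional, then $p=0$.

**Proof.** In $\mathrm{Sd}\,W$, the link of the barycentre of a simplex of positive dimension has a reflection, obtained by exchanging two vertices of that simplex. Reflections survive further barycentric subdivision. An original vertex $v$ has link $\mathrm{Sd}^k\mathrm{lk}\,v$ in $\mathrm{Sd}^kW$. Hence $f_p\circ\mathrm{Sd}^k$ also satisfies (1).

Taking $W$ to be a sphere gives $\delta(f_p\circ\mathrm{Sd}^k)=0$, so $f_p\circ\mathrm{Sd}^k=f_q+\delta g$. Then $q[W]=p[W]$ for all $W$. Pontryagin numbers are linearly independent, so $q=p$.

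Now suppose $f_p$ is a constant plus a local functional. By sharing, $f_p\circ\mathrm{Sd}^k$ is a constant plus a link sum for large $k$. Taking odd parts and using the first claim gives $f_p=\delta g'$ with $g'$ odd. Hence $p=0$. $\square$

## 4. Causality

Given configurations $X,X'$ and a set of names $S$, let $B_R(S)$ consist of $S$ and the names within distance $R$ of it, in the union of the two 1-skeleta.

**Definition 4 (Localization).** A matrix $K$ is *$R$-localized on $S$* if $\langle X'|K|X\rangle$ vanishes unless $X$ and $X'$ have the same registers outside $B_R(S)$, and otherwise depends only on their registers in $B_R(S)$.

**Definition 5 (Causality).** In each of the following, $R$ is independent of the move.

- A unitary $U$ is *causal* if $U^\dagger AU$ is $R$-localized on the support of $A$, for every move $A$.
- An invariant Hermitian matrix $H$ is a *causal generator* if $[H,A]$ is $R$-localized on the support of $A$, for every move $A$.
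- A functional $F$ is *$R$-causal* if its change under a move $D\to D'$ depends only on the isomorphism type of $(N_R(D),D,D')$.

*Comment.* The first clause is the Heisenberg form of causality in [1], with metric disks replaced by balls. The second is its infinitesimal version, and says that the equations of motion are local. A causal functional, acting diagonally on $\mathcal H$, is a causal generator. Its flow $e^{itF}$ is causal with the same $R$ at all times.

**Proposition 2 (Chern–Simons terms are causal).** Every $f_p$ is $0$-causal.

**Proof.** Any move is a composite of one that replaces $D$ by a cone $x*\partial D$ on a new vertex, and the inverse of another such move. So let $T'$ arise from $T$ by a move of this kind.

Take new vertices $a,b$. The complex $a*T\cup x*D$ is a ball with boundary $T'$, so
$$K=a*T\ \cup\ x*D\ \cup\ b*T'$$
is a $(d+1)$-sphere. By (1), the values of $f_p$ on its vertex links sum to zero.

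The links of $a$ and $b$ are $T$ and $T'$, with opposite orientations. The vertices of $T$ outside $D$ have suspensions as links, and contribute nothing. All remaining links are determined by $(N_0(D),D)$. $\square$

For some $p$, the restriction to balls can be dropped altogether.

**Proposition 3 (Regions of any shape).** Suppose that every monomial of $p$ has at least four factors. If $K$ is $0$-localized on any set $S$, then so is $e^{-itf_p}Ke^{itf_p}$.

**Proof.** Consider four geometries $T_{ab}$, with $a,b\in\{0,1\}$. Assume that the stars of names in $S$ depend only on $a$, and all other stars only on $b$. It suffices to show that $\sum(-1)^{a+b}f_p(T_{ab})=0$. This alternating sum vanishes for any link sum. By Proposition 1 we may therefore replace $T_{ab}$ by $\mathrm{Sd}\,T_{ab}$.

In $\mathrm{Sd}\,T_{ab}$, let $E_a$ be the union of the stars of the original vertices in $S$. Let $E'_b$ be the union of the stars of the other original vertices. These are manifolds with a common boundary $M$. It is the full subcomplex on the barycentres of the simplices that meet both $S$ and its complement. Such a simplex and its star depend on neither $a$ nor $b$.

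Glue disjoint copies of $E_0,E_1,E'_0,E'_1$ along $M$, and add four cones:
$$Y=\bigcup_{a,b}c_{ab}*(E_a\cup E'_b).$$
Each $E_a$ and each $E'_b$ lies between two cones, and the four cones meet cyclically around $M$. So $Y$ is a closed manifold, oriented by giving the cones the signs $(-1)^{a+b}$.

Apart from the $c_{ab}$, every vertex link has a reflection. Off $M$ the link is a suspension. On $M$ the reflection exchanges $a=0$ with $a=1$. By (1), the alternating sum equals $p[Y]$. But $Y$ is covered by four contractible subcomplexes, so every product of four cohomology classes of positive degree vanishes. $\square$

The first example is $p=p_1^4$, with $d=15$.

## 5. Locality

**Definition 6 (Local Hamiltonian).** A *local Hamiltonian* is a sum $\sum_vH_v$ of Hermitian matrices, with $H_v$ being $R$-localized on $\{v\}$ for a fixed $R$. Permutations of the names must permute the $H_v$ accordingly, and $\langle X|H_v|X\rangle=0$ when $v$ is unused.

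**Proposition 4 (Local implies causal).** Every local Hamiltonian is a causal generator.

**Proof.** Let $A$ have support $S$, and consider $\langle X'|[H_v,A]|X\rangle$. The move reads and changes only the registers of $S$, and changes only edges within $S$. If $v\notin B_R(S)$, then $H_v$ neither reads nor changes these registers, so the two terms of the commutator cancel. If $v\in B_R(S)$, both terms involve only the registers in $B_{2R}(S)$. $\square$

The next two propositions go in the opposite direction. They break the change of a causal functional into local pieces.

**Proposition 5 (Subdivisions).** Let $F$ be $R$-causal, and let $C$ be a linear simplicial subdivision of a geometry $T$. Then
$$F(C)-F(T)=\sum_{\rho\in T}\varphi(\rho),$$
where $\varphi(\rho)$ depends only on $(N_{R+1}(\rho),\rho)$ and on the way $C$ subdivides it.

**Proof.** For a subcomplex $Y\subset T$, define a subdivision $T_Y$ by increasing dimension. A simplex of $Y$ is subdivided as in $C$. Any other simplex is coned from its barycentre over its subdivided boundary. Thus $T_Y=\mathrm{Sd}\,T$ when $Y$ is the set of vertices, and $T_Y=C$ when $Y=T$.

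Add the simplices to $Y$ one at a time, by increasing dimension. Adding $\rho$ changes only the interior of the ball $\mathrm{st}\,\rho$, so it is a move. Every edge of $T_Y$ lies in a simplex of $T$, so the $R$-neighbourhood of this ball in $T_Y$ lies in $N_{R+1}(\rho)$. The change of $F$ therefore depends only on the stated data and on which simplices of $N_{R+1}(\rho)$ are already in $Y$.

Average over all orders of the simplices within each dimension. The induced order on the simplices of $N_{R+1}(\rho)$ is uniform, so the dependence on $Y$ disappears. This gives a formula of the required kind for $F(C)-F(\mathrm{Sd}\,T)$. Subtract the same formula for $C=T$. $\square$

**Proposition 6 (Edge formula).** Let $F$ be $R$-causal, and put $\Phi=F\circ\mathrm{Sd}^k$ with $k$ large. Then $\Phi-F$ is local, and
$$\Phi(T_e)-\Phi(T)=g(\mathrm{lk}\,e)+\sum_{w\in\mathrm{lk}\,e}h(\mathrm{lk}\,w,e). \tag{2}$$
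Here $g$ is a function of unoriented $(d-2)$-spheres, and $h$ is a function of oriented $(d-1)$-spheres with a marked edge. Both are invariant under isomorphism.

**Proof.** The first claim is Proposition 5 with $C=\mathrm{Sd}^kT$, after dividing each $\varphi(\rho)$ equally among the vertices of $\rho$.

For the second, intersect the simplices of $\mathrm{Sd}^kT$ with those of $\mathrm{Sd}^kT_e$. Let $C$ be the barycentric subdivision of the resulting cell complex. It subdivides both complexes, and
$$\Phi(T_e)-\Phi(T)=\big[F(C)-F(\mathrm{Sd}^kT)\big]-\big[F(C)-F(\mathrm{Sd}^kT_e)\big].$$
Expand both brackets by Proposition 5, and share the terms among the vertices of $T$ as in Remark 1. The share of a vertex depends only on its star and on the position of $e$ in it. If the star does not contain $e$, the two subdivisions agree on it and the share is zero. Writing $e=uv$, we get
$$\Phi(T_e)-\Phi(T)=\kappa(\mathrm{lk}\,u,v)+\kappa(\mathrm{lk}\,v,u)+\sum_{w\in\mathrm{lk}\,e}h_0(\mathrm{lk}\,w,e). \tag{3}$$

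It remains to remove the endpoint terms $\kappa$. Let $M$ be an oriented $(d-1)$-sphere with a vertex $v$, and put $L=\mathrm{lk}_Mv$. Form the suspension $\{u,u'\}*M$, oriented so that $\mathrm{lk}\,u=M$. Subdivide $uv$ at $z$, and call the result $T_1$.

Subdividing $T_1$ at $uz$ or at $zv$ gives isomorphic spheres, so the two instances of (3) have equal right-hand sides. In $T_1$:

- the link of $u$ is $M$, with $z$ in place of $v$;
- the links of $z$ and $v$ are suspensions of $L$;
- for $w\in L$, the link of $w$ with its marked edges is determined by $(\mathrm{lk}_Mw,v)$.

Solving for the term at $u$ gives
$$\kappa(M,v)=g_1(L)+\sum_{w\in L}h_1(\mathrm{lk}_Mw,v)$$
for some invariant functions $g_1,h_1$.

Substitute this in (3). For $M=\mathrm{lk}\,u$, the complex $\mathrm{lk}_Mw$ is the link of $u$ in $\mathrm{lk}\,w$ with the opposite orientation, and likewise for $v$. So the $h_1$ terms can be absorbed into $h_0$. The two $g_1$ terms involve the two orientations of $\mathrm{lk}\,e$, so their sum is independent of orientation. $\square$

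## 6. Representation theorem

The odd and even parts of a causal functional are causal, and we treat them separately. The odd case is modelled on Gaifullin's comparison of $\delta$ with bistellar moves [12].

**Proposition 7 (Odd functionals).** An odd causal functional is $f_p$ plus a local functional, for some $p\in\mathcal P_d$.

**Proof.** Here $\Phi$ is odd. Antisymmetrizing (2), we may take $g=0$ and $h$ odd.

Let $K$ be an oriented $(d+1)$-sphere, and let $e$ be an edge with link $L$. In $K_e$ the new vertex has a suspension as its link, on which $\Phi$ vanishes. The only other links that change are those of the vertices of $L$. Hence
$$\delta\Phi(K_e)-\delta\Phi(K)=\sum_{w\in L}\ \sum_{x\in\mathrm{lk}_Lw}h\big(\mathrm{lk}_{\mathrm{lk}\,w}\,x,\ e\big)=0,$$
because the terms $(w,x)$ and $(x,w)$ cancel.

By Alexander's theorem, $\delta\Phi$ has the same value on $K$ as on the boundary of a simplex, which is zero. Gaifullin's theorem now shows that $\Phi$ is $f_p$ plus a link sum. Finally, $F-\Phi$ is local. $\square$

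**Proposition 8 (Even functionals).** An even causal functional is a constant plus a local functional.

**Proof.** Symmetrizing (2), we may forget orientations. Let $O_n$ be the join of $n$ copies of $S^0$, with $O_0=\{\varnothing\}$, and set
$$\Psi(T)=\sum_{\rho\in T}\left(-\tfrac12\right)^{|\rho|}\Phi\big(O_{|\rho|}*\mathrm{lk}\,\rho\big).$$
The weights are those of the Charney–Davis sum [19]. The term $\rho=\varnothing$ is $\Phi(T)$, and the other terms form a link sum. So it suffices to treat $\Psi$.

*Step 1: the change $\Psi(T_e)-\Psi(T)$ depends only on $L=\mathrm{lk}\,e$.*

The simplices that disappear contain $e$, and those that appear contain the new vertex. Their links are determined by $L$. Among the remaining simplices, only those of $L$ have links that change up to isomorphism.

For $\lambda\in L$ with $|\lambda|=n$, the sphere $O_n*\mathrm{lk}\,\lambda$ gets subdivided at $e$. By (2), its value of $\Phi$ changes by
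$$g(O_n*\mathrm{lk}_L\lambda)+2n\,h(O_{n-1}*\mathrm{lk}\,\lambda,\,e)+\sum_{w\in\mathrm{lk}_L\lambda}h\big(O_n*\mathrm{lk}(\lambda\cup w),\,e\big).$$
The $g$ terms depend only on $L$. Now take $\mu\in L$ with $|\mu|=n\ge1$. The term $h(O_{n-1}*\mathrm{lk}\,\mu,e)$ arises from $\lambda=\mu$, and from each of the $n$ facets of $\mu$. Its total coefficient is
$$2n\left(-\tfrac12\right)^n+n\left(-\tfrac12\right)^{n-1}=0 .$$

*Step 2: in any dimension, a function $\Psi$ of unoriented spheres with $\Psi(T_e)-\Psi(T)=\gamma(\mathrm{lk}\,e)$ is an affine function of the face numbers.*

We use induction on the dimension. In dimensions $-1$ and $0$ there is only one sphere, and nothing to prove.

Let $L$ be a sphere in the domain of $\gamma$, and let $e'$ be an edge of $L$ with link $N$. Write $C_j$ for the cycle of length $j$. In $C_3*L$, subdivide an edge of $C_3$ and the edge $e'$, in either order. The result is the same, so
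$$\gamma(L_{e'})-\gamma(L)=\gamma(C_4*N)-\gamma(C_3*N).$$
By induction, $\gamma$ is an affine function of the face numbers.

For a sphere $T$ of dimension $n$, put $\chi_T(t)=\sum_{\rho\in T}t^{|\rho|}(1-t)^{n+1-|\rho|}$. The affine functions of the face numbers are exactly the linear functions of the coefficients of $\chi_T$. Counting simplices gives the standard identity $\chi_{T_e}=\chi_T+t\,\chi_{\mathrm{lk}\,e}$. So some linear function of $\chi_T$ has the same increments as $\Psi$. By Alexander's theorem, it differs from $\Psi$ by a constant.

Face numbers are link sums, so the proposition follows. $\square$

We can now state the main result.

**Theorem 1 (Structure theorem).** *A matrix $H$ on $\mathcal H$ is a causal generator if and only if*
$$H=\sum_vH_v+f_p+c,$$
*where $\sum_vH_v$ is a local Hamiltonian, $p\in\mathcal P_d$ and $c\in\mathbb R$. The polynomial $p$ is determined by $H$.*

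**Proof.** Such matrices are causal generators by Propositions 2 and 4. Conversely, let $H$ be a causal generator with radius $R$.

*Off-diagonal entries.* Let $X\ne X'$, and let $Z$ be the set of names whose registers differ. Take $v\in Z$. It is used in one of the two configurations, say $X$, the other case being symmetric. Let $A$ project onto the configurations that contain the labelled star of $v$ in $X$. Then $A$ fixes $|X\rangle$ and annihilates $|X'\rangle$, so
$$\langle X'|H|X\rangle=\langle X'|[H,A]|X\rangle .$$
This entry therefore vanishes unless $Z\subset B_{R+1}(\{v\})$, and depends only on the registers there. Assign the fraction $1/|Z|$ of it to $H_v$, for each $v\in Z$. The off-diagonal part of $H$ is then a local Hamiltonian.

*Diagonal entries.* Put $F(X)=\langle X|H|X\rangle$. If a move $A$ sends $X$ to $X'$, then
$$\langle X'|[H,A]|X\rangle=F(X')-F(X).$$
So this difference depends only on the labelled $R$-neighbourhood of the move. In particular, the restriction $F_0$ of $F$ to configurations with all labels $0$ is a causal functional. By Propositions 7 and 8, it is $f_p+c$ plus a local functional.

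To pass from $F_0$ to $F$, switch on the labels one vertex at a time, and average over all orders. Each step is a move on a star. The averaged contribution of $v$ depends only on the labelled neighbourhood $N_{R+1}(v)$. So $F-F_0$ is a diagonal local Hamiltonian.

*Uniqueness.* On configurations with all labels $0$, the diagonal of a local Hamiltonian is a local functional. Two decompositions of $H$ would thus make $f_{p-p'}$ a constant plus a local functional. Proposition 1 gives $p=p'$. $\square$

**Corollary 1 (The physical dimensions).** If $d\not\equiv3\pmod4$, every causal generator is a local Hamiltonian up to a constant. If $d=3$, the causal generators modulo these form a real line, spanned by $f_{p_1}$.

The proof also classifies discrete-time phase gates, up to torsion.

**Corollary 2 (Causal phase gates).** Every invariant, diagonal, causal unitary is a product of a global phase, commuting local phase gates, $e^{if_p}$ for some $p$, and a diagonal unitary whose entries are roots of unity.

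**Proof.** The arguments above use only averages with rational weights, so they apply to functions with values in any rational vector space. Apply them to the diagonal entries, regarded as elements of $\mathbb R/2\pi\mathbb Q$. Then lift the constant, the local terms and the coefficients of $p$ to $\mathbb R$. $\square$

## 7. Obstructions to localizability

Theorem 1 says that $f_p$ has no local density. A circuit could still produce the phase $e^{itf_p}$ indirectly, by entangling the geometry with ancillas and then disentangling it. We now rule this out.

**Definition 7 (Localizable phase gate).** A *circuit of range $L$* assigns to each geometry $T$ a finite-dimensional ancilla at every vertex, and a unitary $C_T$ on these ancillas. The unitary is a product of $L$ layers. Each layer has one gate per vertex $v$, acting within distance $L$ of $v$, and the gates of a layer commute. The ancilla and the gates at $v$ are arbitrary functions of $v$ and $N_L(v)$, names included.

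The gate $e^{iF}$ is *localizable* if there are such a circuit and a constant $c$ with
$$C_T|0\rangle=e^{i(F(T)+c)}|0\rangle\qquad\text{for every }T.$$

*Comment.* The geometry acts here as a coherent control. Gates that rewire the graph locally can be run on a copy of the registers held in the ancillas.

**Theorem 2 (Localizability dichotomy).** *Let $F$ be a causal functional, and let $p$ be its polynomial. If $p=0$, then $e^{itF}$ is localizable for all $t$. If $p\neq0$, it is localizable for at most countably many $t$.*

**Proof.** If $p=0$, then $F$ is a constant plus a local functional, and one layer of scalar gates suffices.

Let $p\ne0$, and fix $L$. Choose $R$ so large that $N_R(v)$ contains the backward light cone of any gate at $v$, together with the neighbourhoods that determine the gates in it.

*A linear relation.* Associate to a geometry the integer vector that counts its pointed $R$-neighbourhoods by isomorphism type, with one extra coordinate equal to $1$. If $F$ respected every integer relation among these vectors, it would be a constant plus a local functional. Proposition 1 excludes this. So there are finitely many geometries $T$, and integers $n_T$, such that the weighted counts cancel and
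$$\sum_T n_T=0,\qquad s:=\sum_Tn_TF(T)\ne0 .$$

Replace each $T$ by the list of its images under all permutations of a finite set containing every name in use. A named neighbourhood then occurs in proportion to the count of its isomorphism type, with a factor independent of $T$. So we may assume that the counts of *named* neighbourhoods cancel too.

*Rigidity.* Fix the ancilla dimensions on these geometries, and regard the finitely many gates involved as unknowns. Put $\phi_T=\langle0|C_T|0\rangle$. Unitarity, commutation within layers, and the conditions $|\phi_T|=1$ define a real algebraic set $\mathcal S$.

On $\mathcal S$ we have $C_T|0\rangle=\phi_T|0\rangle$. Along a differentiable path in $\mathcal S$, therefore,
$$\frac{\dot\phi_T}{\phi_T}=\langle0|C_T^\dagger\dot C_T|0\rangle=\sum_{G}\langle0|Q_G^\dagger\,G^\dagger\dot G\,Q_G|0\rangle .$$
The sum runs over the gates $G$, and $Q_G$ is the product of the earlier gates, each layer being ordered by name. Gates outside the backward light cone of $G$ cancel from its term. So the terms at $v$ are determined by the named neighbourhood $N_R(v)$, and they cancel in the weighted sum over $T$.

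It follows that $\Theta=\prod_T\phi_T^{n_T}$ is constant along the path. A real algebraic set has finitely many connected components, and any two points of a component are joined by a piecewise differentiable path [20]. Hence $\Theta$ takes finitely many values on $\mathcal S$.

A circuit for $e^{itF}$ gives a point of $\mathcal S$ with $\Theta=e^{its}$. Only countably many $t$ can arise in this way. There are also only countably many choices of $L$ and of the dimensions. $\square$

A similar use of connected components appears in [21], for non-local quantum computation. Together, Theorem 2 and Proposition 3 give a counterexample under the strongest form of causality.

**Corollary 3.** For $d=15$ and $p=p_1^4$, the flow $e^{itf_p}$ does not signal between regions of any shape. It is nevertheless localizable for at most countably many $t$.

In three dimensions the obstruction is explicit and robust. Let $f=f_{p_1/3}$, so that (1) computes the signature $\sigma$, and put $U_\theta=e^{i\theta f}$. We compare $U_\theta$ with a much larger class of processes.

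**Definition 8 (Range of a channel).** A channel has *range $L$* on a finite set of configurations if, on their span, it can be carried out as follows. Each name holds its register and an ancilla of any dimension. The ancillas start in any joint state that is independent of the input. The names perform arbitrary local operations, interleaved with $L$ rounds of quantum messages along the union of the 1-skeleta. Finally the ancillas are discarded.

**Theorem 3 (The $\theta$-angle takes linear time).** *Let $d=3$. For each $m\geq 1$ there are four geometries, of uniformly bounded degree and diameter $O(m)$, with the following property. Any channel of range $L<m/2$ on them differs from $U_\theta$ by at least $\frac12|\sin\theta|$ in trace distance, on some input in their span.*

**Proof.** We use Wall's non-additivity of the signature [22].

*Four spheres.* In $S^3=\partial B^4$, take three fibres of the Hopf fibration, with pairwise linking numbers $+1$. Let $J_1$ be a 2-handle attached along the first, with framing $+1$. Let $J_2$ be the union of two 2-handles attached along the other two, with framings $0$. For $a,b\in\{0,1\}$, let $W_{ab}$ be $B^4$ with $J_1$ attached if $a=1$, and $J_2$ attached if $b=1$.

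Then $W_{10}$ is a punctured $\mathbb{CP}^2$, and $W_{01}$ is a punctured $S^2\times S^2$. In $W_{11}$, blowing down the first component untwists the other two. What remains is an unlink with framings $-1,-1$ [23, Ch. 5]. So all four boundaries are spheres, and
$$\sigma(W_{00})=0,\quad\sigma(W_{10})=1,\quad\sigma(W_{01})=0,\quad\sigma(W_{11})=-1 .$$

Triangulate $W_{11}$ once, with $B^4$, $J_1$ and $J_2$ as subcomplexes, and order its vertices. Take the $m$-fold edgewise subdivision [24], and let $T_{ab}=\partial W_{ab}$. The degrees are bounded independently of $m$, and the diameters are $O(m)$.

Consider the sum of the original barycentric coordinates over the vertices of $J_1$. It equals $1$ on $J_1$ and $0$ on $J_2$. It changes by at most $2/m$ along an edge of any $T_{ab}$. So the two sets of vertices are at distance at least $m/2$ in the union of the 1-skeleta.

*A controlled phase.* Cone off the boundary of $W_{ab}$ and apply (1). The cone point contributes $\pm f(T_{ab})$, with the same sign in all four cases. Since $J_1$ and $J_2$ are disjoint, the contribution of every other vertex is independent of $a$ or of $b$. Taking the alternating sum,
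$$f(T_{11})-f(T_{10})-f(T_{01})+f(T_{00})=\pm2 .$$

*The light cone.* The registers in $J_1$ depend only on $a$, those in $J_2$ only on $b$, and the others on neither. Consider the two inputs
$$|\psi_b\rangle=\tfrac1{\sqrt2}\big(|T_{0b}\rangle+|T_{1b}\rangle\big),\qquad b=0,1 .$$
They differ only in $J_2$. A channel of range $L<m/2$ therefore produces the same state in $J_1$ from both.

Under $U_\theta$, the registers of $J_1$ end in two pure, equally weighted superpositions whose relative phases differ by $2\theta$. These states are at trace distance $|\sin\theta|$. The channel must miss one of them by at least half that amount. $\square$

*Comment.* Since $U_{\theta'}U_\theta^\dagger=U_{\theta'-\theta}$, the unitaries $U_\theta$ with $0\le\theta<\pi$ are pairwise inequivalent modulo channels of bounded range.

The proof exhibits an influence between linked solid tori, of Aharonov–Bohm type. It cannot be produced by moves confined to those tori, by Proposition 2.

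Nor does the example exploit a difference between balls and the metric disks of [1]. In $T_{ab}$, a disk of radius $r<m/4-1$ around a vertex $x$ lies in the interior of the subcomplex
$$\{y:\ y_v\ge x_v-\tfrac{r+1}m\ \text{ for all }v\text{ with }x_v>\tfrac{r+1}m\},$$
where $x_v,y_v$ are the original barycentric coordinates. This subcomplex is a rescaled star, hence a ball, and has diameter $O(r)$.

## 8. Summary and future work

On superpositions of triangulated spheres, local equations of motion come from a local Hamiltonian up to a Chern–Simons term, and there are no other exceptions. Each nonzero term gives causal unitaries that are not circuits. The structure theorem of [1] thus depends on the dynamics being defined on graphs with boundary. For closed geometries it fails in three spatial dimensions.

Three questions remain open.

- In discrete time we classified only phase gates, and only up to roots of unity. A classification of all causal unitaries would have to include the torsion phases and the nontrivial automata of fixed lattices.
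- Theorems 1 and 2 concern rules defined on all triangulated spheres, with no bound on the degree. Theorem 3 does hold at bounded degree. We do not know whether a degree bound creates further causal generators.
- We have not determined the exceptional times in Theorem 2. For $d=3$, Theorem 3 confines them to $\theta\in\pi\mathbb Z$.

## 9. Quantum gravity landscape

*Canonical gravity.* Quantum general relativity admits a $\theta$-angle [25]. Changing it multiplies the wave function by the exponential of a Chern–Simons invariant of space, and $U_\theta$ is the combinatorial form of that operation. Corollary 1 shows that, in three dimensions, it is the only continuous ambiguity separating local equations of motion from a local Hamiltonian.

*Dynamical triangulations* [8] use superpositions of closed triangulated slices. A strictly causal and unitary model of this kind is not automatically a circuit in $3+1$ dimensions. A quantum simulation by local gates must either exclude the Chern–Simons term or compute it globally.

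*Quantum Graphity* [26] postulates a local Hamiltonian on a dynamical graph. When the graphs are triangulated spheres, Theorem 1 derives this postulate from causality in every dimension $d\not\equiv3\pmod4$. In the remaining dimensions it identifies the missing terms.

*Random geometry.* Give geometries positive invariant weights, and suppose that the ratio of weights under a move depends only on a bounded neighbourhood of the move. Propositions 7 and 8 show that the weights are Gibbs weights for a local action plus a Chern–Simons term. This is a Hammersley–Clifford theorem for simplicial gravity, and the extra term plays the role of the non-Gibbs Markov cocycles of [27].
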